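# Negative Ricci curvature by rescaling an arbitrary basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Lauret and C. Will proved that, for a compact simple Lie algebra $\mathfrak u$, the Lie algebra $(\mathbb RZ\oplus\mathfrak u)\ltimes V$ has an inner product of negative Ricci curvature for all but finitely many complex irreducible modules $V$. We give a one-page proof that covers every nontrivial module. It rescales an arbitrary basis by powers of one parameter, and uses only the standard Ricci formula and linear algebra. The same argument shows that the theorem remains true without compactness.

## 1. Introduction

All Lie algebras and representations are finite-dimensional. For a real representation $(\pi,V)$ of a nonzero real semisimple Lie algebra $\mathfrak s$, put

$$\mathfrak l(\mathfrak s,\pi)=(\mathbb RZ\oplus\mathfrak s)\ltimes V,$$

where $[Z,X]=0$, $[Z,v]=v$, $[X,v]=\pi(X)v$ and $[v,w]=0$ for $X\in\mathfrak s$ and $v,w\in V$. Complex representations are regarded as real ones. Recall that a semisimple Lie algebra is compact exactly when its Killing form is negative definite.

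The main theorem of [LW] is the following.

**Theorem (Lauret–Will).** *Let $\mathfrak u$ be a compact real Lie algebra with $\mathfrak u_{\mathbb C}$ simple. For all but finitely many irreducible complex representations $\pi$ of $\mathfrak u_{\mathbb C}$, the Lie algebra $\mathfrak l(\mathfrak u,\pi)$ has an inner product of negative Ricci curvature.*

We prove it in a stronger form.

**Theorem 1.** *Let $\mathfrak u$ be compact semisimple and let $(\pi,V)$ be a faithful real representation. Let $Y_1,\dots,Y_d$ be any basis of $\mathfrak u$ and $v_1,\dots,v_n$ any basis of $V$. For all sufficiently large $t$, the inner product on $\mathfrak l(\mathfrak u,\pi)$ with orthonormal basis*

$$t^nZ,\qquad Y_1,\dots,Y_d,\qquad t^{-1}v_1,\ t^{-2}v_2,\ \dots,\ t^{-n}v_n \tag{1}$$

*has negative Ricci curvature.*

If $\mathfrak u_{\mathbb C}$ is simple, then so is $\mathfrak u$, and every nontrivial representation is faithful. Theorem 1 therefore gives the Lauret–Will theorem, leaving out only the trivial representation.

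### Previous results

Will treated $\mathfrak{su}(2)$ in [W1]. In [W2, Theorem 3.3] she gave a sufficient condition for general compact semisimple $\mathfrak u$ in terms of root vectors. Its proof degenerates the algebra to a solvable one and then perturbs the metric. Lauret and Will [LW] verify this condition by finding a weight inside a Weyl chamber, case by case over the root systems.

The strongest result I know is due to Li [Li, Theorem 1.1], who allows much more general radicals. It implies that, for compact semisimple $\mathfrak u$, the algebra $\mathfrak l(\mathfrak u,\pi)$ has a Ricci negative inner product if and only if $\pi$ is faithful. Necessity comes from the Bochner-type obstruction of Jablonski and Petersen [JP]. So the existence of some Ricci negative metric under the hypotheses of Theorem 1 is already known.

Li's general proof uses degenerations and a deformation along the weight planes of a Cartan subalgebra. For $\mathfrak l(\mathfrak u,\pi)$ he also gives an explicit metric, and he notes that existence follows from Ricci block formulas of R. Araujo. This last route, which I take from the description in the introduction of [Li], is the simplest earlier proof I know. It has three steps.

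1. Compute the Ricci tensor block by block, as in [Li, (2.2)]. This includes showing that the mixed blocks vanish. The $\mathfrak u$-block is $\operatorname{Ric}_{\mathfrak u}(X,X)-\|S(\pi(X))\|^2$, where $S$ denotes the symmetric part.
2. Find an anisotropic inner product on $V$ for which the symmetric parts dominate $\operatorname{Ric}_{\mathfrak u}$. The estimate of this kind in [Li, Lemma 4.2] starts from a $\mathfrak u$-invariant inner product on $V$.
3. Rescale $Z$ to dominate the term $\frac12\sum_p[\pi(Y_p),\pi(Y_p)^*]$ in the $V$-block.

### What is new

The metrics (1) also stretch $V$ anisotropically and shorten $Z$, and I claim no novelty for that idea. Rescaling $Z$ goes back to Heintze [H]. What is simpler is the proof that the curvature is negative.

The block formulas merge two terms of the Ricci formula into a symmetric part. We keep these terms apart. One is the Killing form, which does not depend on the metric. The other is minus a sum of squares, and we discard all the squares except those of the entries of $\pi(X)$ below the diagonal. This has three consequences.

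- **No Ricci block is computed.** One inequality, in one parameter, treats all directions at once. Mixed blocks, the curvature of $\mathfrak u$, adjoints and symmetric parts never appear.
- **No representation theory is used.** We need no roots or weights. We do not even need an invariant inner product on $V$, so Weyl's unitary trick is avoided and the bases are arbitrary.
- **Compactness is used only once**, to check that no nonzero $\pi(X)$ is upper triangular.

The last point leads to a result that appears to be new.

**Theorem 2.** *Let $\mathfrak s$ be any real simple Lie algebra, and let $d=\dim\mathfrak s$. Let $(\pi,V)$ be a real representation with no nonzero invariant vector and with $\dim V>d(d-1)$. Then $\mathfrak l(\mathfrak s,\pi)$ has an inner product of negative Ricci curvature. In particular, this holds for all but finitely many irreducible complex representations of $\mathfrak s_{\mathbb C}$.*

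For noncompact simple $\mathfrak s\not\cong\mathfrak{sl}(2,\mathbb R)$, the general results [W2, Theorem 5.2] and [Li, Theorem 1.1] assume that $\mathfrak s$ itself has a Ricci negative inner product. Theorem 2 needs no such assumption.

## 2. Proof of Theorem 1

The only result we quote is the formula for the Ricci curvature of a left-invariant metric [B, Corollary 7.38]. Let $(E_k)$ be an orthonormal basis of a metric Lie algebra, and define $H$ by $\langle H,x\rangle=\operatorname{tr}\operatorname{ad}x$. Then

$$\operatorname{Ric}(x,x)=-\frac12\sum_k|[x,E_k]|^2-\frac12\operatorname{tr}\big((\operatorname{ad}x)^2\big)-\langle[H,x],x\rangle+\frac14\sum_{k,l}\langle[E_k,E_l],x\rangle^2. \tag{2}$$

The first three terms will give negativity along $\mathfrak s$, $\mathbb RZ$ and $V$, respectively.

**Proposition.** *Let $\mathfrak s$ be semisimple with basis $Y_1,\dots,Y_d$, and let $(\pi,V)$ be a real representation with basis $v_1,\dots,v_n$. Suppose that*

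$$\text{the matrix }(X_{ij})\text{ of }\pi(X)\text{ is upper triangular only for }X=0. \tag{T}$$

*Then, for large $t$, the inner product on $\mathfrak l(\mathfrak s,\pi)$ with orthonormal basis (1) has negative Ricci curvature.*

*Proof.* Let $t\ge1$, and write $A=t^nZ$ and $e_j=t^{-j}v_j$. The bracket and the norm on $\mathfrak s$ do not depend on $t$. The other nonzero brackets are

$$[A,e_j]=t^ne_j,\qquad [X,e_j]=\sum_i t^{\,i-j}X_{ij}\,e_i\quad(X\in\mathfrak s). \tag{3}$$

By (T), the quadratic form $\sum_{i>j}X_{ij}^2$ on $\mathfrak s$ is positive definite. So it is at least $\delta|X|^2$ for some fixed $\delta>0$.

Let $x=aA+X+v$, with $a\in\mathbb R$, $X\in\mathfrak s$ and $v\in V$. We estimate the four terms of (2). All implied constants are independent of $t$ and $x$.

*First term.* Keeping only the entries below the diagonal in (3) gives

$$\sum_k|[x,E_k]|^2\ \ge\ \sum_{i>j}\langle[x,e_j],e_i\rangle^2=\sum_{i>j}t^{2(i-j)}X_{ij}^2\ \ge\ \delta t^2|X|^2 .$$

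*Second and third terms.* The operator $\operatorname{ad}x$ acts as $at^nI+\pi(X)$ on the ideal $V$, and as $0\oplus\operatorname{ad}_{\mathfrak s}X$ on the quotient $\mathbb RZ\oplus\mathfrak s$. Both $\pi(X)$ and $\operatorname{ad}_{\mathfrak s}X$ are traceless, because $\mathfrak s=[\mathfrak s,\mathfrak s]$. Hence $H=nt^nA$, and

$$\operatorname{tr}\big((\operatorname{ad}x)^2\big)=nt^{2n}a^2+O(1)|X|^2,\qquad \langle[H,x],x\rangle=nt^{2n}|v|^2 .$$

The error term here is $\operatorname{tr}(\pi(X)^2)+\operatorname{tr}((\operatorname{ad}_{\mathfrak s}X)^2)$, which does not depend on $t$.

*Fourth term.* The brackets $[Y_p,Y_q]$ lie in $\mathfrak s$ and have norm $O(1)$. By (3), the brackets $[Y_p,e_j]$ lie in $V$ and have norm $O(t^{n-1})$. Finally, $[A,e_j]=-[e_j,A]=t^ne_j$. Thus

$$\sum_{k,l}\langle[E_k,E_l],x\rangle^2=O(1)|X|^2+O(t^{2n-2})|v|^2+2t^{2n}|v|^2 .$$

Substituting in (2), we obtain a constant $C$ such that

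$$\operatorname{Ric}(x,x)\ \le\ -\Big(\frac\delta2t^2-C\Big)|X|^2-\frac n2\,t^{2n}a^2-\Big(n-\frac12-\frac C{t^2}\Big)t^{2n}|v|^2 .$$

For large $t$ the right side is negative for every $x\ne0$. ∎

*Proof of Theorem 1.* We check (T). Suppose $\pi(X)$ is upper triangular. Then the operator $[\pi(X),\cdot\,]$ on $\mathfrak{gl}(V)$ has the real eigenvalues $X_{ii}-X_{jj}$. Its restriction to $\pi(\mathfrak u)\cong\mathfrak u$ is $\operatorname{ad}_{\mathfrak u}X$, which therefore has only real eigenvalues. So $\operatorname{tr}((\operatorname{ad}_{\mathfrak u}X)^2)\ge0$. The Killing form of $\mathfrak u$ is negative definite, so $X=0$. ∎

This completes the proof of the Lauret–Will theorem.

## 3. Removing compactness

*Proof of Theorem 2.* By the Proposition, it suffices to find a basis of $V$ satisfying (T).

*Step 1: $\operatorname{rank}(\pi(X)-\lambda I)\ge d$ for all nonzero $X\in\mathfrak s$ and all $\lambda\in\mathbb R$.*

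The orbit of $X$ under the inner automorphisms of $\mathfrak s$ spans a nonzero ideal. It therefore contains a basis $Y_1,\dots,Y_d$ of $\mathfrak s$. Each $\pi(Y_p)$ is conjugate to $\pi(X)$, since $\pi(e^{\operatorname{ad}Y}X)=e^{\pi(Y)}\pi(X)e^{-\pi(Y)}$.

Suppose the rank is at most $d-1$. Then each of the $d$ subspaces $\ker(\pi(Y_p)-\lambda I)$ has codimension at most $d-1$. Since $\dim V>d(d-1)$, they share a nonzero vector. This vector spans an $\mathfrak s$-invariant line, on which $\mathfrak s=[\mathfrak s,\mathfrak s]$ acts trivially. That contradicts the hypothesis.

*Step 2: choice of the basis.*

We construct subspaces $0=F_0\subset F_1\subset\dots\subset F_d$ of $V$, with $\dim F_k=k$, such that

$$\mathfrak s_k=\{X\in\mathfrak s:\ \pi(X)F_j\subset F_j\text{ for all }j\le k\}$$

has dimension at most $d-k$. This holds for $k=0$. Suppose $F_0,\dots,F_k$ have been chosen and $k<d$.

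If $\mathfrak s_k=0$, choose $F_{k+1}$ arbitrarily. Otherwise take $0\ne X\in\mathfrak s_k$. The operator induced by $\pi(X)$ on $V/F_k$ is not a scalar $\lambda$, since then $\pi(X)-\lambda I$ would have rank at most $k<d$. So it fails to preserve some line $F_{k+1}/F_k$. With this choice, $\mathfrak s_{k+1}\subsetneq\mathfrak s_k$.

We end with $\mathfrak s_d=0$. Choose a basis of $V$ with $F_k=\operatorname{span}(v_1,\dots,v_k)$ for $k\le d$. If $\pi(X)$ is upper triangular in this basis, then $X\in\mathfrak s_d=0$. This is (T).

For the last assertion of the theorem, note that a nontrivial irreducible representation of $\mathfrak s_{\mathbb C}$ has no nonzero $\mathfrak s$-invariant vector. By Weyl's dimension formula, $\mathfrak s_{\mathbb C}$ has only finitely many irreducible representations, up to isomorphism, below any given dimension. ∎

**Remark.** Condition (T) also holds for every faithful representation that preserves a nondegenerate symmetric bilinear form, of any signature. In a basis where the form is $\operatorname{diag}(\pm1)$, we have $X_{ii}=0$ and $X_{ij}=\pm X_{ji}$, so a triangular $\pi(X)$ vanishes. The Proposition thus applies to the adjoint representation of every real semisimple Lie algebra, and to $\mathfrak{so}(p,q)$ acting on $\mathbb R^{p+q}$ for $p+q\ge3$.

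For noncompact $\mathfrak s$, condition (T) is not necessary. It fails in every basis for $\mathfrak{sl}(2,\mathbb R)$ acting on $\mathbb R^2$, where a Ricci negative inner product exists by [Li, Theorem 1.1].

## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[H] E. Heintze, On homogeneous manifolds of negative curvature, *Math. Ann.* 211 (1974), 23–34.

[JP] M. Jablonski and P. Petersen, A step towards the Alekseevskii conjecture, *Math. Ann.* 368 (2017); arXiv:1403.5037.

[LW] E. A. Lauret and C. E. Will, Non-solvable Lie groups with negative Ricci curvature, *Transform. Groups* 27 (2022), 163–179; arXiv:1905.12572.

[Li] Z. Li, Negative Ricci curvature under direct sums and Levi extensions, preprint (2026), arXiv:2611.40752.

[W1] C. E. Will, Negative Ricci curvature on some non-solvable Lie groups, *Geom. Dedicata* 186 (2017).

[W2] C. E. Will, Negative Ricci curvature on some non-solvable Lie groups II, *Math. Z.* 294 (2020); arXiv:1710.07714.
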